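\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FQ}{\mathbb{F}_q}
\newcommand{\Zl}{\mathbb{Z}_\ell}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gl}{\mathrm{GL}}
\newcommand{\mint}{\times\!\!\!\!\!\!\int}
\newcommand{\mat}[2]{\begin{pmatrix}#1&#2\\0&1\end{pmatrix}}
\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}

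\title{The root of unity in Teitelbaum's\\ exceptional zero conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

If an elliptic curve over $\QQ$ has split multiplicative reduction at $p$, its
$p$-adic $L$-function acquires an extra zero. The formula for the derivative,
conjectured in \cite{mtt} and proved in \cite{gs}, involves the logarithm of the
Tate period, so it does not see roots of unity. Mazur and Tate
\cite[Conj.\ 6]{mt} proposed a congruence in a group ring which does see them,
and which allows several primes at once. Parts of it were proved by de Shalit
\cite{ds} for prime conductor, and by Bullach and Honnor \cite{bh} at primes
$>3$ where the Galois image is large.

\medskip
Teitelbaum \cite{te} formulated an analogue over $F=\FQ(T)$. Let $E/F$ have split
multiplicative reduction at $\infty$ and at a prime $\fp=(\pi)$ of $\FQ[T]$, and
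write its Tate period at $\fp$ as $\pi^m\tilde q$ with $\tilde q$ a unit. Let
$c_\infty$ be the primitive harmonic cochain of $E$ and $[x,\infty]\cdot c_\infty$
its modular symbols. Put
$$
q(c_\infty)=\lim_{n\to\infty}\prod_{a\in(\FQ[T]/\pi^n)^\times}
a^{[a/\pi^n,\infty]\cdot c_\infty},\qquad
\xi=q(c_\infty)^m\,\tilde q^{\,-[0,\infty]\cdot c_\infty}.
$$
The conjecture says that $\xi=1$. Hauer and Longhi \cite[Thm.\ 3.9]{hl}, working
with the strong Weil curve, proved that $\xi$ is a root of unity.

\medskip
We prove the conjecture in full for strong Weil curves, and we compute $\xi$ for
all other curves as well. The answer (theorem \ref{main}) is
$$
\xi=\begin{cases}
\omega^{[0,\infty]\cdot c_\infty}&\text{if $E$ is of Hesse type at $\fp$},\\
1&\text{otherwise}.
\end{cases}
$$
Curves of Hesse type (definition \ref{hesse}) occur only for $q\equiv2\bmod3$. They
are certain quotients $E^*/\mu_3$ with $E^*[3]\cong\ZZ/3\oplus\mu_3$, and $\omega$
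is an explicit primitive cube root of unity. We show that $\xi=1$ for the strong
Weil curve, whether this is taken with respect to $\infty$ or to $\fp$. The
restriction to strong Weil curves cannot be dropped: for every $q\equiv2\bmod3$,
the curve $y^2+3Txy+y=x^3$ has $\xi\neq1$ at $T^2+T+1$.

This comes from a formula which holds over any global function field and for any
set $S$ of $r\geq1$ split multiplicative places. Let $\Theta$ be the theta element
in the integral group ring of a ray class group with modulus supported on $S$, let
$I$ be the augmentation ideal and $L$ the normalised value of $L(E,1)$. We study
the congruence
$$
\prod_{v\in S}\nu_v(q_{E,v})\cdot\Theta\equiv
L\prod_{v\in S}([q_{E,v}]-1)\pmod{I^{r+1}}.
$$
No prime is inverted, and nothing is assumed about the characteristic, the torsion
of $E$ or its other bad places. By theorem \ref{general}, the congruence always
holds for $r\geq4$. For $r=2,3$ it holds after multiplication by $6$, and this
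constant is optimal. For $r=1$ it fails exactly when $E$ is of Hesse type and
$3\nmid L$.

Theta elements over function fields were studied by Tan \cite{t1}, who also
extended the Mazur--Tate conjectures to this setting and obtained partial results
\cite{t2}. P\'al \cite{pa} proved an exceptional zero formula over function fields,
using, like \cite{hl}, Drinfeld modular curves and non-archimedean integration.
For several places, Tan \cite{t3} recently proved the expected vanishing of the
$p$-adic $L$-function, and a leading term formula conditional on the Iwasawa main
conjecture. To our knowledge $\xi$ had not been determined. The difficulty lies at
the primes dividing the order of $E(F)_{\rm tor}$.

\medskip
Section 2.1 treats the $p$-part. For $r=1$ the argument is that of \cite{hl}, and we
add an induction on $S$ of the kind used for refined class number formulas
\cite{da}. Section 2.2 treats the $\ell$-part, $\ell\ne p$, for one well chosen
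curve in the isogeny class. It uses Nekov\'a\v r's Selmer complexes and Bockstein
pairings \cite{ne}, which were applied to the conjecture over $\QQ$ in \cite{bh}.
Passing to the other curves means dividing an identity in a group with torsion.
We do this in section 2.3, by computing the pairing on rational torsion points and
by showing that the cusps of modular curves force $L$ to be divisible enough.
Section 3 draws the conclusions. There strong Weil curves are handled by means of
the cuspidal divisor and of an Eisenstein congruence in the spirit of \cite{pa2}.

\section*{Notations}

$F$ is a global function field with constant field $\FQ$ of characteristic $p$ and
adele ring $\Ac$.
\begin{itemize}
\item For a place $w$ we write $F_w,\OO_w,\pi_w,\nu_w,k_w$ for the completion, its
integers, a uniformiser, the valuation and the residue field. For a divisor $\fm$
we put $|\fm|=q^{\deg\fm}$.
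\item $E/F$ is an elliptic curve of conductor $\fN$, with set of bad places
$\Sigma$, and $S\subseteq\Sigma$ consists of $r\geq1$ split multiplicative places.
\item $q_{E,v}$ is the Tate period, $m_{E,v}=\nu_v(q_{E,v})$ and
$m_E=\prod_{v\in S}m_{E,v}$. The group of components at $w$ is
$\Phi_w(E)=E(F_w)/E_0(F_w)$.
\item For an effective divisor $D$, $U_D$ is the group of unit ideles congruent to
$1$ modulo $D$, and $W_D=\Ac^\times/F^\times U_D$. The class of an idele $y$ is
$[y]$.
\item $I$ is the augmentation ideal of the (completed) group ring at hand. For
$t\in F_v^\times$, $\{t\}=\{t\}_v$ is the class of $[t]-1$ in $I/I^2\cong W_D$.
\end{itemize}
A subgroup of $E(\overline F)$ is called \emph{rational} if it is Galois stable.

\section{Preliminaries}

\subsection{Tate curves}

Let $w$ be a place of potentially multiplicative reduction. An embedding
$\overline F\subset\overline{F_w}$ and a Tate uniformisation give a homomorphism
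$$
\eps_w:E(\overline F)\longrightarrow\QQ/\ZZ,\qquad
t\longmapsto\nu_w(t)/\nu_w(q_{E,w}).
$$
Its restriction to $E(F)$ factors through $\Phi_w(E)$ and is independent of the
choices up to sign. A finite rational subgroup, or a torsion point of $E(F)$, is
\emph{toric} at $w$ if $\eps_w$ kills it. This depends only on $w$.

Let $v$ be split multiplicative and let $C$ be a rational cyclic subgroup of order
$N$ prime to $p$. If $C$ is toric at $v$, then $q_{E/C,v}=q_{E,v}^N$. If $\eps_v$ is
injective on $C$, then $q_{E/C,v}$ is the $N$-th root of $q_{E,v}$ which generates
$C$.

Since $j(E)$ is not constant, $T_\ell E\otimes\QQ$ is irreducible for $\ell\neq p$
\cite{ig}. So every rational cyclic $\ell$-subgroup lies in a maximal one. We
regard linear forms $T_\ell E\to\Zl$ also as maps $E[\ell^\infty]\to\QQ_\ell/\Zl$.

\begin{Lemma}\label{cusps}
Let $\ell\neq p$, $M=\ell^k$, and let $\lambda:T_\ell E\to\Zl$ be surjective. There
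is a place $w$ of potentially multiplicative reduction such that, for suitable
choices, $\eps_w=\lambda$ on $E[M]$.
\end{Lemma}

\begin{proof}
We may assume $M\geq3$. A basis of $E[M]$ defines a morphism from the complete curve
with function field $\overline{\mathbb F}_qF(E[M])$ to a component of the modular
curve $X(M)$. It is not constant, hence surjective. The cusps of this component
correspond to the surjections $(\ZZ/M)^2\to\frac1M\ZZ/\ZZ$ up to sign, a cusp being
sent to the map $\eps$ of its Tate curve \cite[10.9]{km}. Take a point above the
cusp corresponding to $\lambda$.
\end{proof}

We need the Birch and Swinnerton-Dyer formula in analytic rank zero
\cite{ta,kt}.

\begin{Thm}\label{bsd}
If $L(E,1)\neq0$, then $E(F)$ and the Tate--Shafarevich group ${\rm Sha}(E)$ are
finite, and up to a power of $p$,
$$L(E,1)=\#{\rm Sha}(E)\cdot\prod_w\#\Phi_w(E)\cdot(\#E(F))^{-2}.$$
\end{Thm}

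\begin{Def}\label{hesse}
The curve $E$ is \emph{of Hesse type} at $v\in S$ if $q\equiv2\bmod3$ and
$E\cong E^*/\mu_3$, where $E^*[3]\cong\ZZ/3\oplus\mu_3$ and neither summand is toric
at $v$. We then put $E'=E^*/(\ZZ/3)$ and $\omega=q_{E',v}/q_{E,v}$.
\end{Def}

The two periods are distinct cube roots of $q_{E^*,v}$. Hence $\omega\in F_v$ is a
primitive cube root of unity, and $\deg v$ is even.

\subsection{Automorphic forms and theta elements}

Fix a non-trivial character $\psi$ of $\Ac/F$ and an idele $\partial$ such that
$\partial_w^{-1}\OO_w$ is the largest fractional ideal killed by $\psi_w$. Write
$L(E,s+1)=\sum_\fm\alpha(\fm)|\fm|^{-s}$, the sum being over effective divisors.
For an idele $y$, let $\alpha(y)$ be $\alpha({\rm div}\,y)$ if ${\rm div}\,y\geq0$,
and $0$ otherwise. The newform of $E$ (see \cite[Sect.\ 8]{gr}) is a cusp form on
$\gl_2(F)\backslash\gl_2(\Ac)/\mathcal K_0(\fN)$ with trivial central character and
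$$
f_0\mat yx=\sum_{z\in F^\times}\alpha(z\partial y)\psi(zx).
$$
By weak approximation on $\PP^1$ this gives all its values, and summing over
$\mathbb F_p^\times$-orbits shows that they lie in $\ZZ[1/p]$. Since $\alpha(1)=1$,
the primitive $\ZZ$-valued multiple of $f_0$ has the form $f=p^ef_0$. We put
$$L=p^eL(E,1).$$
By cuspidality, $y\mapsto f({\rm diag}(y,1)g)$ has compact support in
$\Ac^\times/F^\times$ for each $g$.

Let $D=\sum n_vv$ have support $S$. Write $\pi^D$ for the idele $\prod\pi_v^{n_v}$,
and $y_S$ for the adele which agrees with $y$ at $S$ and is $0$ elsewhere. Following
\cite{t1}, put
$$
\Theta_D=\sum_{y\in W_D}f\mat{y\pi^D}{y_S}[y]\in\ZZ[W_D],\qquad
\Theta_0=\frac1{q-1}\sum_{y\in W_0}f\mat y0[y].
$$
The Fourier expansion gives $\Theta_0=p^e[\partial]^{-1}\sum\alpha(\fm)[\fm]$, which
has augmentation $L$. Thus $L\in\ZZ[1/p]\cap\frac1{q-1}\ZZ=\ZZ$.

Let $v\in S$, and let $g\in\gl_2(\Ac)$ have trivial component at $v$. The function
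$f_g(h)=f(gh)$ on $\gl_2(F_v)$ is a harmonic cochain on the Bruhat--Tits tree. It
defines a measure $\mu_g$ of mass $0$ on $\PP^1(F_v)$, with
$$\mu_g(x+y\OO_v)=f_g\mat yx.$$

\begin{Lemma}\label{theta}
{\rm(i)} The projection to $W_{D-v}$ sends $\Theta_D$ to $\Theta_{D-v}$ if $n_v>1$,
and to $(1-[\pi_v]^{-1})\Theta_{D-v}$ if $n_v=1$.

{\rm(ii)} Let all $n_v$ be $1$. Put $\sigma_v=\sum[u]$ and
$g_v=\sum\psi_v(u/\partial_v\pi_v)[u]$, where $u$ runs over $k_v^\times$. As series
in increasing degree,
$$
\Theta_D=p^e[\partial\pi^D]^{-1}\sum_{(\fm,D)=1}\alpha(\fm)[\fm]\cdot
\prod_{v\in S}g_v\,\frac{1-(1+\sigma_v)[\pi_v]/|v|}{1-[\pi_v]/|v|}.
$$
\end{Lemma}

\begin{proof}
The coefficient of $[y]$ is $\mu_g(y_v(1+\pi_v^{n_v}\OO_v))$, with $g$ independent of
$y_v$. So (i) follows from additivity and from
$y_v\OO_v^\times=y_v\OO_v-y_v\pi_v\OO_v$. For $D=v$, note that the kernel of
$W_v\to W_0$ is $k_v^\times/\FQ^\times$.

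For (ii), insert the Fourier expansion. As $F^\times\cap U_D=1$, we obtain the sum of
$p^e\alpha(\partial y\pi^D)\psi(y_S)[y]$ over $\Ac^\times/U_D$. This is an Euler
product. Its factor at $v\in S$ is
$[\partial_v\pi_v]^{-1}(g_v+\sigma_v\sum_{j\geq1}|v|^{-j}[\pi_v]^j)$, and
$\sigma_v=-g_v\sigma_v$.
\end{proof}

\subsection{Theta functions and multiplicative integrals}

Fix a split multiplicative place $v$. Let $A_v$ be the ring of functions regular
away from $v$, $\Omega$ the Drinfeld upper half plane at $v$, and
$\Omega^*=\Omega\cup\PP^1(F)$. Let $J_v$ be the Jacobian of the Drinfeld modular
curve for $A_v$ of level $\fN/v$. The analytic components of this curve are the
$\Gamma_g\backslash\Omega^*$, where $\Gamma_g$ consists of the elements of
$\gl_2(F)$ lying in $g\mathcal K_0(\fN)g^{-1}$ away from $v$. They are indexed by
the class of $\det g$ in ${\rm Pic}\,A_v$.

There is a non-zero $F$-homomorphism ${\rm pr}:J_v\to E$. The curve $E$ is the
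\emph{strong Weil curve with respect to $v$} if ${\rm pr}$ can be chosen with an
abelian variety as kernel. The following facts are taken from
\cite[Sect.\ 5, 7, 9]{gr}, \cite{lo} and \cite{g1,g2,g3}; see also
\cite[1.3, 1.4]{hl}.

\begin{Thm}\label{unif}
On the component of $g$, the map ${\rm pr}$ sends $(z_2)-(z_1)$ to
$u_g(z_2)/u_g(z_1)$ modulo $q_{E,v}^\ZZ$, where $u_g$ is a theta function,
holomorphic and invertible on $\Omega^*$. There is $\rho_g\in\QQ^\times$ such that
$\rho_gf_g$ is $\ZZ$-valued and the following hold.
\begin{enumerate}
\item[\rm(i)] For $z_1,z_2\in\Omega$,
$$\frac{u_g(z_2)}{u_g(z_1)}=\mint_{\PP^1(F_v)}\frac{t-z_2}{t-z_1}\,d(\rho_g\mu_g)(t).$$
\item[\rm(ii)] For $\gamma\in\Gamma_g$, the multiplier
$u_g(\gamma z)/u_g(z)$ lies in $q_{E,v}^\ZZ$. Up to sign, its valuation is the sum of
$\rho_gf_g$ along the path from any vertex to its image under $\gamma$.
\item[\rm(iii)] The difference of two cusps of a component has finite order in $J_v$.
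\item[\rm(iv)] Let $F=\FQ(T)$ and $v=\infty$. For the strong Weil curve,
$\rho_1=\pm1$. If $\fN$ is square-free, all cusps are $F$-rational.
\end{enumerate}
\end{Thm}

By cuspidality, small discs around $0$ and $\infty$ have $\mu_g$-measure $0$, and for
each $n$ so do all but finitely many cosets of $1+\pi_v^n\OO_v$. The measures of
these cosets therefore add up to $0$, and the Riemann products over them converge to
an element
$$\Pi_g=\mint_{F_v^\times}t\,d\mu_g(t)\in F_v^\times.$$
The next lemma is essentially the argument of \cite[3.1]{hl}.

\begin{Lemma}\label{period}
We have $u_g(0)/u_g(\infty)=\displaystyle\mint_{F_v^\times}t\,d(\rho_g\mu_g)(t)$. In
particular, a positive power of $\Pi_g$ lies in $q_{E,v}^\ZZ$.
\end{Lemma}

\begin{proof}
In theorem \ref{unif}(i) take $z_1=\pi_v^{-k}\vartheta$ and $z_2=\pi_v^k\vartheta$,
where $\vartheta$ is a unit with residue outside $k_v$. These points tend to the
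cusps $\infty$ and $0$. Up to units congruent to $1$ modulo $\pi_v^n$, the integrand
is constant on each coset of $1+\pi_v^n\OO_v$. For large $k$ it equals $-t/z_1$, up
to such units, on the cosets of non-zero measure. The constant $-1/z_1$ contributes
nothing. This proves the formula, and theorem \ref{unif}(iii) gives the rest.
\end{proof}

\section{The leading term of $\Theta_D$}

For $D$ with support $S$, we define the \emph{defect}
$$
\delta(E)=m_E\Theta_D-L\prod_{v\in S}([q_{E,v}]-1)\in\ZZ[W_D]/I^{r+1}.
$$
This abelian group is finitely generated. Its tensor product with $\Zl$ is
$\Zl[[G]]/I^{r+1}$, where $G$ is the pro-$\ell$ completion of $W_D$. It is enough to
determine the image $\delta_\ell(E)$ of the defect there, for every prime $\ell$.

\subsection{The $p$-part}

\begin{Prop}\label{ppart}
For $\ell=p$ we have $\Theta_D\in I^r$ and $\delta_p(E)=0$.
\end{Prop}

\begin{proof}
Let $W=\varprojlim W_D=\Ac^\times/F^\times\prod_{w\notin S}\OO_w^\times$. An element
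of $F$ which is a $p$-th power in some $F_v$ is a $p$-th power in $F$. Hence $W$ has
no $p$-torsion. As $W$ is the product of $\ZZ$ and a profinite group, its pro-$p$
completion is a product of copies of $\ZZ_p$. The map from this completion to $G$
factors through some $\ZZ_p^d$, whose completed group ring is a power series ring.
By lemma \ref{theta}(i) the $\Theta_D$ define a measure $\Theta$. It therefore
suffices to prove, for each continuous homomorphism $\lambda:W\to\QQ_p$, that
\begin{equation}\label{moments}
\int\exp(s\lambda)\,d\Theta\equiv
s^rL\prod_{v\in S}\frac{\lambda(q_{E,v})}{m_{E,v}}\pmod{s^{r+1}}
\end{equation}
in $\QQ_p[[s]]$. We use induction on $r$. The case $r=0$, with $\Theta=\Theta_0$, is
known.

Fix $v\in S$. The map $\prod_{w\in S}\OO_w^\times\times q_{E,v}^\ZZ\to W$ has finite
kernel and cokernel. So for $w\in S$ there is $\lambda_w:W\to\QQ_p$ which agrees with
$\lambda$ on $\OO_w^\times$ and kills $q_{E,v}$ and the other unit groups. Then
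$\lambda$ belongs to the family $z\deg+\sum_{w\in S}z_w\lambda_w$.

On this family, the coefficient of $s^k$ in the difference of the two sides of
(\ref{moments}) is a homogeneous polynomial $P_k(z,(z_w))$ of degree $k$. If $z_w=0$,
the homomorphism is unramified at $w$. Lemma \ref{theta}(i) and the induction
hypothesis then give $P_k=0$ for $k\leq r$. Hence $P_k=0$ identically for $k<r$, and
$P_r=c\prod_wz_w$. For $z=0$ the right hand side of (\ref{moments}) vanishes, so
$$c=\int\lambda_v\prod_{w\neq v}\lambda_w\,d\Theta.$$

The product over $w\neq v$ is a continuous function on the profinite group
$W/F_v^\times$. We approximate it by locally constant functions. It remains to
integrate $\lambda_v$ over a coset $yF_v^\times U_{D'}$, where $D'$ has support
$S-\{v\}$ and $y_v=1$. By the definition of $\Theta_D$, for a suitable $g$ this
integral is
$$\int_{F_v^\times}\lambda_v(yt)\,d\mu_g(t)=\lambda_v(\Pi_g),$$
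divided by $q-1$ if $r=1$. It vanishes by lemma \ref{period}. Thus $c=0$.
\end{proof}

\subsection{Selmer complexes}

For the rest of section 2, let $\ell\neq p$. Then $G$ depends only on $S$, and we take
$D=\sum_{v\in S}v$. Put $\Lambda=\Zl[[G]]$, and identify $G$ with $I/I^2$.

Call a curve $E^*$ isogenous to $E$ \emph{admissible} if no point of order $\ell$ in
$E^*(F)$ is toric at all places of $S$. Fix such a curve, and put
$$\sT=T_\ell E^*,\qquad\sV=\sT\otimes\QQ,\qquad B=E^*(F)[\ell^\infty]\subset\sV/\sT.$$
Let $\GG$ be the fundamental group of the affine curve $U$ complementary to $\Sigma$,
and let $\GG_w\supset\II_w$ be the local Galois and inertia groups. Let $B_0$ be the
kernel of $B\to\prod_{w\notin S}\Phi_w(E^*)$. A point of $B_0$ lifts to $\sV^{\II_w}$
for every $w\notin S$.

For $v\in S$ the Tate uniformisation gives an exact sequence
$$0\longrightarrow\Zl(1)\longrightarrow\sT\stackrel{\eps_v}{\longrightarrow}\Zl
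\longrightarrow0,$$
and we extend $\eps_v$ to $\sV$. Cup products are taken with the Weil pairing,
normalised by $(t,s)=\eps_v(s)t$ for $t\in\Zl(1)$. For a cocycle
$c:\GG_v\to\Zl(1)$, let $\{c\}_v\in G$ be the image of the corresponding element of
$\varprojlim F_v^\times/F_v^{\times\ell^k}$. If $t\in F_v^\times$ represents a point
of $E^*[\ell^\infty]$, a compatible system of $\ell$-power roots of $t$ defines
$s\in\sV$. Its coboundary $ds$ is the Kummer cocycle of $t$, so
\begin{equation}\label{kummer}
\eps_v(s)=\nu_v(t)/m_{E^*,v},\qquad\{ds\}_v=\{t\}.
\end{equation}

Put $\HH_w=\GG_w$ for $w\in S$ and $\HH_w=\GG_w/\II_w$ for $w\in\Sigma-S$. Let
$\mathbf M=(M,(M_w)_{w\in\Sigma})$ be a $\GG$-module together with $\HH_w$-submodules
$M_w$. Its Selmer complex \cite[Ch.\ 6]{ne} is given on continuous cochains by
\begin{gather*}
\Sc^i(\mathbf M)={\rm C}^i(\GG,M)\oplus\bigoplus_w{\rm C}^i(\HH_w,M_w)\oplus
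\bigoplus_w{\rm C}^{i-1}(\GG_w,M),\\
d(c,c_w,h_w)=(dc,\,dc_w,\,c-c_w-dh_w).
\end{gather*}
We write $H^i(\mathbf M)$ for its cohomology and $j_w$ for the inclusion of the last
summand at $w$. There is an exact triangle
\begin{equation}\label{triangle}
R\Gamma_c(U,M)\longrightarrow\Sc(\mathbf M)\longrightarrow
\bigoplus_{w\in\Sigma}R\Gamma(\HH_w,M_w).
\end{equation}
We use two such systems:
\begin{itemize}
\item $\bT$ has $M=\sT$, with $M_w=\Zl(1)$ for $w\in S$ and $M_w=\sT^{\II_w}$ otherwise;
\item $\bZ$ has $M=\Zl(1)$, with $M_w=0$ for $w\in S$ and $M_w=\Zl(1)$ otherwise.
\end{itemize}
We let $\GG$ act on $\Lambda$-modules through the reciprocity map, with geometric
Frobenius elements corresponding to uniformisers.

\begin{Prop}\label{matrix}
The complex $\Sc(\bT\otimes\Lambda)$ is quasi-isomorphic to a complex
$\Lambda^d\stackrel A\to\Lambda^d$ in degrees $1,2$, and
$\Theta_D\in\Lambda^\times\cdot\det A$.
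\end{Prop}

\begin{proof}
For $\bT\otimes\Lambda$ the terms of (\ref{triangle}) are perfect, and their
formation commutes with derived change of coefficients \cite[1.6.5]{fk}.
Admissibility gives $H^0(\bT/\ell)=0$. By Poitou--Tate duality, $H^3(\bT/\ell)$ is
dual to the kernel of $E^*(F)[\ell]\to\bigoplus_{v\in S}E^*[\ell]/\mu_\ell$, so it
vanishes too. As $\Lambda$ is local, a minimal complex representing
$\Sc(\bT\otimes\Lambda)$ is concentrated in degrees $1,2$.

Let $Q$ be the total ring of fractions of $\Lambda$. A perfect complex which is
acyclic over $Q$ has a characteristic element in $Q^\times/\Lambda^\times$,
multiplicative in triangles \cite{knm}. We normalise it to be the determinant for a
complex in degrees $1,2$, and compute it for the outer terms of (\ref{triangle}).

Write $G=G_{\rm tor}\times\gamma^{\Zl}$ with $\gamma\in W_D$ of degree $1$, and let
$\phi$ denote geometric Frobenius. The first term is the fibre of $1-\gamma\phi$ on
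the extension to $\Lambda$ of
$R\Gamma_c(U_{\overline{\mathbb F}_q},\sT\otimes\Zl[G_{\rm tor}])$. By Grothendieck's
trace formula \cite{de} it contributes the Euler factors of $\sum\alpha(\fm)[\fm]$
outside $\Sigma$. The term at $w\in\Sigma-S$ is the fibre of $1-\phi$ on
$\sT^{\II_w}\otimes\Lambda$, and contributes the Euler factor at $w$.

Let $v\in S$ and let $\tau$ generate tame inertia. Then $R\Gamma(\II_v,\Lambda(1))$ is
the complex $\tau-1:\Lambda\to\Lambda$. Frobenius acts by $[\pi_v]/|v|$ in degree $0$,
and in degree $1$ by
$$(1+\tau+\dots+\tau^{|v|-1})[\pi_v]/|v|=(1+\sigma_v)[\pi_v]/|v|.$$
So this term contributes the fraction in lemma \ref{theta}(ii).

All the determinants that occur are polynomials in $\gamma$ with constant term $1$,
hence units of $Q$. Thus all three terms are acyclic over $Q$, and $A$ is square.
Finally, $\prod g_v$ has integer coefficients, because
$\mathbb F_p^\times\subset F^\times$ is trivial in $W_D$. It has augmentation $\pm1$,
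so it is a unit of $\Lambda$. Now compare with lemma \ref{theta}(ii).
\end{proof}

It follows that $X=H^1(\bT)$ and $Y={\rm Hom}(H^2(\bT),\Zl)$ are the kernels of
$A\bmod I$ and of its transpose. Let $\beta$ denote the connecting maps of
$0\to G\to\Lambda/I^2\to\Zl\to0$. As $H^2(\bT\otimes G)=H^2(\bT)\otimes G$, we get a
pairing
$$X\times Y\longrightarrow G,\qquad
\langle x,y\rangle=(y\otimes1)(\beta x)=yAx\bmod I^2.$$
For $M$ with trivial action, (\ref{triangle}) gives
$H^3(\bZ\otimes M)=H^3_c(U,M(1))\cong M$. By local class field theory, we can fix the
sign of this isomorphism so that
\begin{equation}\label{rec}
\beta(j_vc)=\{c\}_v\quad\text{in }H^3(\bZ\otimes G)=G
\end{equation}
for all $v\in S$ and all cocycles $c:\GG_v\to\Zl(1)$.

\begin{Lemma}\label{pairing}
There are $x_v\in X$ and $y_v\in Y$, for $v\in S$, such that
$\langle x_v,y_v\rangle=\{q_{E^*,v}\}$, $\langle x_v,y_{v'}\rangle=0$ for $v\neq v'$,
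and the following hold. Let $s,s'\in\sV$ lift points of $B$ and $B_0$, respectively.
\begin{enumerate}
\item[\rm(i)] $y_s=\sum_v\eps_v(s)y_v$ lies in $Y$, and
$\langle x_v,y_s\rangle=\{ds\}_v$.
\item[\rm(ii)] $x_{s'}=\sum_v\eps_v(s')x_v$ lies in $X$, and
$\langle x_{s'},y_v\rangle=\{ds'\}_v$.
\item[\rm(iii)] If the cochain $s'\cup ds$ on $\GG$ has values in $\Zl(1)$, then
$\langle x_{s'},y_s\rangle=\sum_v\{\eps_v(s')ds\}_v$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For a $\Lambda$-module $M$, define maps $\Sc^i(\bT\otimes M)\to\Sc^{i+1}(\bZ\otimes M)$
by
\begin{align*}
\Psi_v(c,c_w,h_w)&=(-1)^{i+1}j_v(c_v),\\
\Psi_s(c,c_w,h_w)&=(c\cup ds,\,c_w\cup ds,\,h_w\cup ds).
\end{align*}
The second map is well defined. Indeed, $ds$ has values in $\sT$. For $w\in S$ we have
$c_w\cup ds=0$, as $\Zl(1)$ is isotropic. For $w\notin S$ this cochain factors through
$\HH_w$, as $\sT^{\II_w}$ is orthogonal to $(\sigma-1)\sV$ for $\sigma\in\II_w$.

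Both maps commute with $d$ and are natural in $M$. So each of them, say $\Psi$, induces
an element $y:H^2(\bT)\to H^3(\bZ)=\Zl$ of $Y$, and
$\langle x,y\rangle=\beta(\Psi x)$. Let $y_v$ be induced by $\Psi_v$. Put
$$K(c,c_w,h_w)=(-1)^i(c\cup s,\,c_w\cup s,\,h_w\cup s),$$
with the middle entry replaced by $0$ for $w\in S$. With rational coefficients, the
Leibniz rule gives $dK+Kd=\Psi_s-\sum_v\eps_v(s)\Psi_v$. Hence $\Psi_s$ induces $y_s$.

Next choose $s_w\in s'+\sT$ for $w\in\Sigma$, with $s_w\in\sV^{\II_w}$ for $w\notin S$.
Then
$$x=(ds',\,ds_w,\,s'-s_w)\in\Sc^1(\bT)$$
is a cocycle. Let $x_v$ be the class obtained from $s'=0$, $\eps_v(s_v)=1$ and $s_w=0$
for $w\neq v$. Rationally, $x$ is cohomologous to $(0,ds_v,-s_v)_{v\in S}$, and this
class depends only on the $\eps_v(s_v)$. Hence $x=\sum\eps_v(s_v)x_v$. The choice
$s_v=s'$ for all $v\in S$ gives $x_{s'}$.

We have $\Psi_vx=j_v(ds_v)$. If $s'\cup ds$ is integral, then so is the cochain
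$(s'\cup ds,\,s_w\cup ds,\,0)$, whose middle entry is again replaced by $0$ for
$w\in S$. Subtracting its coboundary from $\Psi_sx$ leaves
$$\sum_{v\in S}j_v(-s_v\cup ds)=\sum_{v\in S}j_v(\eps_v(s_v)ds).$$
This applies in particular to $x=x_v$, where $s'=0$. All the stated values now follow
from (\ref{rec}).
\end{proof}

The degree map $G\to\Zl$ does not kill $\{q_{E^*,v}\}$. So the $x_v$ and the $y_v$ are
bases of submodules $X_0\subseteq X$ and $Y_0\subseteq Y$ of rank $r$.

\begin{Prop}\label{leading}
We have $\Theta_D\in I^r$. Let $x_1,\dots,x_r\in X$ and $y_1,\dots,y_r\in Y$ be bases
of $X_0\otimes\QQ$ and $Y_0\otimes\QQ$, and let $\Delta$ be the product of their
determinants with respect to $(x_v)$ and $(y_v)$. If $k\in\Zl$ is such that
$c=kL/(\Delta m_{E^*})$ lies in $\Zl$, then
$$k\,\Theta_D=c\det\langle x_i,y_j\rangle\quad\text{in }I^r/I^{r+1}.$$
In particular, $\delta_\ell(E^*)=0$.
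\end{Prop}

\begin{proof}
Extend bases of the saturations of $X_0$ and $Y_0$ to bases of $\Zl^d$ and of its
dual. Then $r$ columns and $r$ rows of $A$ have entries in $I$. Let $R$ be the minor
that they form. Expanding $\det A$ gives $\Theta_D\equiv uR\bmod I^{r+1}$ with
$u\in\Zl$. Also $\det\langle x_i,y_j\rangle=u'R$ with $u'\in\Zl$.

The degree induces a linear map $I^r/I^{r+1}\to\Zl$. It sends
$\det\langle x_i,y_j\rangle$ to $\Delta m_{E^*}\prod\deg v\neq0$. By lemma
\ref{theta}(i), it sends $\Theta_D$ to $L\prod\deg v$. Therefore $ku=cu'$. For the
last claim take the bases $(x_v)$, $(y_v)$ and $k=m_{E^*}$.
\end{proof}

\subsection{Isogenies}

Consider the largest rational cyclic $\ell$-subgroup of $E$ which is toric at all
places of $S$. The quotient by it is admissible. Using the dual isogeny, we can
therefore write
$$E=E^*/C,$$
where $E^*$ is admissible, $C$ is rational and cyclic of $\ell$-power order $N$, and
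$\eps_v$ is injective on $C$ for every $v\in S$. Fix any presentation of this kind.
Then $q_{E^*,v}=q_{E,v}^N$.

The case $N=1$ is settled by proposition \ref{leading}, so we assume $N>1$. If
$C'\supseteq C$ is a larger rational cyclic $\ell$-subgroup, it has the same
properties, and
\begin{equation}\label{enlarge}
\delta(E^*/C)=[C':C]^r\,\delta(E^*/C').
\end{equation}
We put
$$n=\#B,\qquad a=\#(B_0\cap C),\qquad b=\#(B\cap C).$$

\begin{Prop}\label{criterion}
{\rm(i)} If $N^r\mid kabL$, then $k\,\delta_\ell(E)=0$.

{\rm(ii)} If $r\geq4$, $B\not\subseteq C$ and $N^r\mid\ell abL$, then
$\delta_\ell(E)=0$.
\end{Prop}

\begin{proof}
Let $Z_v$, $v\in S$, be indeterminates. Define a pairing on
$(X_0\otimes\QQ)\times(Y_0\otimes\QQ)$ by $[x_v,y_v]=NZ_v$ and $[x_v,y_{v'}]=0$ for
$v\neq v'$. For $x\in X$ and $y\in Y$ in these spaces, call $(x,y)$ \emph{good} if
$[x,y]$ has coefficients in $\Zl$ and becomes $\langle x,y\rangle$ under
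$Z_v\mapsto\{q_{E,v}\}$. Pairs in $X_0\times Y_0$ are good, and for them $[x,y]$ is
divisible by $N$.

Let $s_C\in\sV$ lift a generator of $C$. Put $s'=(N/a)s_C$, $s=(N/b)s_C$ and
$$X_1=X_0+\Zl x_{s'},\qquad Y_1=Y_0+\Zl y_s.$$
Then $[X_1:X_0]=a$ and $[Y_1:Y_0]=b$. By (\ref{kummer}),
$\{ds_C\}_v=N\eps_v(s_C)\{q_{E,v}\}$. So lemma \ref{pairing}(i), (ii) shows that all
pairs in $X_1\times Y_0$ and in $X_0\times Y_1$ are good.

We claim that, for suitable bases of $X_1$ and $Y_1$, the polynomial
$\det[x_i,y_j]=\Delta N^r\prod Z_v$ is integral and specialises to
$\det\langle x_i,y_j\rangle$. As $ab\Delta$ is a unit, proposition \ref{leading}, with
$km_E$ in place of $k$, then gives $km_E\Theta_D=kL\prod\{q_{E,v}\}$. This is (i).

Let $r=1$. If $ab>N$, we replace $a$ by $N/b$, which preserves the hypothesis and the
constructions above. So assume $ab\mid N$. Since $C$ is rational,
$\sigma s_C\in\Zl s_C+\sT$ for $\sigma\in\GG$. Hence $s'\cup ds$ has values in
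$(N/ab)\Zl(1)$. By lemma \ref{pairing}(iii) the pair $(x_{s'},y_s)$ is good, which is
the claim.

Let $r\geq2$. Take bases consisting of $x_{s'}$ and $r-1$ of the $x_v$, and of $y_s$
and $r-1$ of the $y_v$. We compare the two determinants term by term. Only the entry
$(x_{s'},y_s)$ may fail to be good, and $(Nx_{s'},y_s)$ is good. A term containing this
entry also contains an entry from $X_0\times Y_0$, which supplies the factor $N$. This
proves the claim.

For (ii), choose a point of $B$ of order $\ell$ modulo $B\cap C$, and adjoin the
corresponding element of $Y$ to $Y_1$. By admissibility we get a lattice $Y_2$ with
$[Y_2:Y_1]=\ell$. The group $Y_2/Y_0$ has two generators. So $Y_2$ has a basis
consisting of $r-2$ of the $y_v$, an element $y'\in Y_1$ and one more element $y''$.
It suffices to prove the claim for $X_1$ and $Y_2$. An entry becomes good after
multiplication by $N$, except that $(x_{s'},y'')$ may need $N^2$.

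Consider a term of the determinant. If it pairs $x_{s'}$ with some $y_v$, only the
entry containing $y''$ needs a factor $N$, and there are $r-3\geq1$ entries from
$X_0\times Y_0$. Otherwise the term needs at most $N^2$ in total, and there are
$r-2\geq2$ such entries.
\end{proof}

To check these divisibilities we look for places with many components. Put
$\kappa=n/b$, and let $\varphi$ be the order of the cokernel of
$B\to\prod_{w\notin S}\Phi_w(E^*)$.

\begin{Lemma}\label{tamagawa}
Assume that $C$ is a maximal rational cyclic $\ell$-subgroup.
\begin{enumerate}
\item[\rm(i)] $\prod_{w\notin S}\#\Phi_w(E^*)=\varphi n/a$, and
$abL/N^r\in(\varphi m_E/\kappa)\Zl$.
\item[\rm(ii)] If $\kappa\geq5$, then $\kappa\mid\varphi$. If $\kappa=4$, then
$2\mid\varphi m_E$.
\item[\rm(iii)] If $r=1$ and $\kappa\nmid\varphi$, then $(n,b,N)$ is $(4,2,4)$ or
$(3,1,3)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
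For each surjective $\lambda:\sT\to\Zl$, lemma \ref{cusps} gives a place $w(\lambda)$
with $\eps_{w(\lambda)}=\lambda$ on $B+C$. If $\lambda$ kills $C[\ell]$, then
$w(\lambda)\notin S$. The common kernel of all such $\lambda$ is $C[\ell]$. Hence
$B_0\subseteq C$ and $\#B_0=a$, which gives the first formula in (i). The second is
trivial if $L=0$. Otherwise it follows from theorem \ref{bsd} for $E^*$, since
$\prod_{v\in S}\#\Phi_v(E^*)=N^rm_E$.

The other parts rest on the following remark. Suppose that $w(\lambda)$ and
$w(\lambda')$ are distinct and lie outside $S$. Then the order of the cokernel of
$B\to\lambda(B)\times\lambda'(B)$ divides $\varphi$. By duality,
\begin{equation}\label{two}
\#\bigl(\Zl\,\lambda|_B\cap\Zl\,\lambda'|_B\bigr)\ \text{ divides }\ \varphi.
\end{equation}

The group $B/(B\cap C)\subseteq E(F)$ is cyclic. Otherwise $E[\ell]\subseteq E(F)$,
and $C$ could be enlarged. The surjective forms killing $C$ generate the lattice of
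all forms killing $C$. So one of them, $\lambda_1$, has order $\kappa$ on $B$, and
$w(\lambda_1)\notin S$. If $N\geq\ell^2$, fix $v\in S$ and put
$\lambda_2=\lambda_1+(N/\ell)\eps_v$. This form is surjective, and it kills $C[\ell]$
but not $C$. Hence $w(\lambda_2)\notin S$ and $w(\lambda_2)\neq w(\lambda_1)$.

(ii) If $\kappa\geq5$, there is a unit $j\not\equiv\pm1\bmod\kappa$. Then
$w(j\lambda_1)\neq w(\lambda_1)$, and (\ref{two}) gives $\kappa\mid\varphi$. Now let
$\kappa=4$ and let $m_E$ be odd. Since $B$ embeds in $\prod_{v\in S}\Phi_v(E^*)$, we
have $NB=0$. So $N\geq4$ and $2\lambda_2=2\lambda_1\neq0$ on $B$. Thus $2\mid\varphi$.

(iii) Here $S=\{v\}$, $\eps_v$ is injective on $B$, and $1<\kappa\leq4$ by (ii).
Suppose $n\geq5$, and choose a unit $j\not\equiv\pm1\bmod n$. The place $w(j\eps_v)$
differs from $v$. It also differs from $w(\lambda_1)$, since $n>\kappa$. Then
(\ref{two}) gives $\kappa\mid\varphi$, a contradiction. So $n\leq4$. As
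$C[2]\subseteq B$ when $\ell=2$, the pair $(n,b)$ is $(4,2)$ or $(3,1)$.

If $N>n$, then $\lambda_2=\lambda_1$ on $B$, and again $\kappa\mid\varphi$. If $N<n$,
then $N=2$ and $C$ is properly contained in the cyclic group $B$, against maximality.
So $N=n$.
\end{proof}

\section{Teitelbaum's conjecture}

\subsection{The integral exceptional zero formula}

\begin{Thm}\label{general}
Let $E$ be an elliptic curve over a global function field, $S$ a set of $r\geq1$ split
multiplicative places, and $D$ an effective divisor with support $S$. Then
$\Theta_D\in I^r$, and the defect $\delta(E)\in I^r/I^{r+1}$ is as follows.
\begin{enumerate}
\item[\rm(i)] Let $S=\{v\}$. If $E$ is not of Hesse type at $v$, then $\delta(E)=0$.
If it is, then $\delta(E)=L\{\omega\}$, which vanishes if and only if $3\mid L$.
\item[\rm(ii)] If $r=2$ or $3$, then $6\,\delta(E)=0$. In both cases $6$ is the
smallest positive integer for which this always holds.
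\item[\rm(iii)] If $r\geq4$, then $\delta(E)=0$.
\end{enumerate}
\end{Thm}

\begin{proof}
Propositions \ref{ppart} and \ref{leading} give $\Theta_D\in I^r$ and $\delta_p(E)=0$.
Let $\ell\neq p$ and write $E=E^*/C$ as in section 2.3. We may assume $C\neq0$.

Suppose first that $C$ is maximal. If $\kappa\mid\varphi m_E$, then
$\delta_\ell(E)=0$ by lemma \ref{tamagawa}(i) and proposition \ref{criterion}(i).
Otherwise lemma \ref{tamagawa}(ii) shows that $\kappa\in\{2,3,4\}$ and
$\kappa\mid\ell\varphi m_E$. So $\ell\leq3$, $B\not\subseteq C$ and
$N^r\mid\ell abL$. Proposition \ref{criterion} gives $\ell\,\delta_\ell(E)=0$, and
$\delta_\ell(E)=0$ if $r\geq4$. By (\ref{enlarge}) these conclusions hold for every
$C$. This proves (iii) and the first claim of (ii).

Now let $r=1$. The group $B$ is cyclic. If it is not zero, a maximal rational cyclic
group containing it has $\kappa=1$. By (\ref{enlarge}),
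\begin{equation}\label{modB}
\delta_\ell(E^*/B')=0\quad\text{for every subgroup }B'\subseteq B.
\end{equation}
Suppose $\delta_\ell(E)\neq0$, and let $C'\supseteq C$ be maximal. Then
$\delta_\ell(E^*/C')\neq0$, so lemma \ref{tamagawa}(iii) applies to $C'$.

In the case $(4,2,4)$, the Tate periods of $E^*/C'$ and $E^*/B$ have the same square.
But $\{-1\}_v=0$, since $S=\{v\}$. The two curves thus have the same defect, which
contradicts (\ref{modB}).

In the case $(3,1,3)$ we have $C=C'$ and $E^*[3]=B\oplus C$. The Weil pairing gives
$C\cong\mu_3$. Since $C\not\subseteq B$, we get $q\equiv2\bmod3$. So $\ell=3$ and $E$
is of Hesse type.

Conversely, let $E$ be of Hesse type. The curve $E^*$ of definition \ref{hesse} is
admissible for $\ell=3$, so $\delta_3(E')=0$ by (\ref{modB}). As
$\delta(E)=\delta(E')+L\{\omega\}$ and $\delta_\ell(E)=0$ for $\ell\neq3$, we get
$\delta(E)=L\{\omega\}$. The class $\{\omega\}$ has order $3$, because
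$k_v^\times/\FQ^\times$ embeds in $W_v$. This proves (i).

\medskip
It remains to show that $6$ is optimal. Suppose that $\ell\in\{2,3\}$,
$E^*[\ell]\subseteq E^*(F)$ and $S=\{v_1,v_2\}$. Suppose also that $C$ and the toric
subgroups of $E^*[\ell]$ at $v_1,v_2$ are three distinct groups of order $\ell$. Put
$E=E^*/C$ and $q_i=q_{E,v_i}$.

Choose the signs of the uniformisations so that $q_1$ and $q_2$ represent the same
generator of $C$. The toric subgroup at $v_2$ has a generator represented by
$\zeta q_1$ at $v_1$ and by $\zeta'$ at $v_2$, with $\zeta,\zeta'\in\FQ$ of order
$\ell$. The Weil pairing of the two points shows that $\zeta=\zeta'$. These points give
the elements $(y_{v_1}+y_{v_2})/\ell$ and $y_{v_1}/\ell$ of $Y$. By lemma
\ref{pairing}(i), formula (\ref{kummer}) and proposition \ref{leading},
$$
m_E\Theta_D=L\det\begin{pmatrix}\{q_1\}+\{\zeta\}_{v_1}&\{q_1\}\\
\{\zeta\}_{v_2}&\{q_2\}\end{pmatrix}.
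$$
Since $\{\zeta\}_{v_1}+\{\zeta\}_{v_2}=0$, we find
$\delta_\ell(E)=L\{\zeta\}_{v_1}(\{q_1\}+\{q_2\})$.

Let $F=\FQ(T)$, $\deg v_i=1$ and $D=v_1+v_2$. Then $W_D\cong\ZZ\times\FQ^\times$, and
$I^2/I^3$ has a direct summand $\ZZ\otimes\FQ^\times$. The component of
$\delta_\ell(E)$ in it is $\zeta^{L(m_{E,v_1}+m_{E,v_2})}$. Consider the following
curves $E^*$.
\begin{itemize}
\item For $\ell=2$ and $q\equiv1\bmod4$, take $y^2=x(x+1)(x+T^2)$. Its bad fibres lie
at $T=0,1,-1,\infty$. They are split, of types $I_4,I_2,I_2,I_4$, and their toric
points of order $2$ have $x=-1,0,0,-T^2$.
\item For $\ell=3$ and $q\equiv1\bmod3$, take the Hesse cubic $X^3+Y^3+Z^3=3TXYZ$.
Its bad fibres lie at the three cube roots of unity and at $\infty$. They are split of
type $I_3$, and their toric subgroups of order $3$ are distinct.
\end{itemize}
In both cases let $v_1,v_2,v_3$ be the finite bad places in the order listed, and let
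$C$ be toric at $\infty$. The conductor has degree $4$, so $L(E,s)=1$ and $L$ is a
power of $p$. The sum $m_{E,v_1}+m_{E,v_2}$ is $3$ and $2$, respectively. Hence
$\delta_\ell(E)\neq0$.

Finally $m_{E,v_3}=1$. By lemma \ref{theta}(i), the defect for $\{v_1,v_2,v_3\}$
projects to $\{\pi_{v_3}\}$ times the previous one. Since $\deg v_3=1$, its
$\ell$-part is again non-zero.
\end{proof}

\subsection{Strong Weil curves}

In this section $S=\{v\}$.

\begin{Thm}\label{strong}
If $E$ is the strong Weil curve with respect to $v$, then $\delta(E)=0$. The same
holds if $F=\FQ(T)$, $v\neq\infty$, and $E$ is split multiplicative at $\infty$ and is
the strong Weil curve with respect to $\infty$.
\end{Thm}

We first prove two lemmas about a curve with $\delta(E)\neq0$. Such a curve
$E=E^*/\mu_3$ is of Hesse type, and $3\nmid L$.

\begin{Lemma}\label{structure}
Assume $\delta(E)\neq0$. Then $E$ is semistable and $3\nmid m_{E,v}$. There is exactly
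one split multiplicative place $w_0\neq v$, and $9\mid m_{E,w_0}$. There is at least
one non-split multiplicative place, and all such places have odd degree.
\end{Lemma}

\begin{proof}
The module $E^*[3]$ is unramified everywhere. So $E^*$ is semistable, and $3$ divides
$\#\Phi_w(E^*)$ at each split place. The proof of theorem \ref{general} shows that
$C=\mu_3$ is maximal, $n=3$, $a=1$ and $3\nmid\varphi m_E$. By lemma
\ref{tamagawa}(i), $9\nmid\prod_{w\neq v}\#\Phi_w(E^*)$. So there is at most one split
place other than $v$.

By lemma \ref{cusps}, $\mu_3$ is toric at some place $w_0\neq v$. There $\ZZ/3$ is not
toric, so $3\mid\#\Phi_{w_0}(E^*)$ and $w_0$ is split. Moreover
$m_{E,w_0}=3m_{E^*,w_0}$ is divisible by $9$.

Likewise $\ZZ/3$ is toric at some place. This place differs from $v$ and $w_0$, so it
is non-split. At any non-split place $w$, Frobenius has the eigenvalue $-1$ on
$\ZZ/3\oplus\mu_3$. Thus $|w|\equiv-1\bmod3$, and $\deg w$ is odd.
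\end{proof}

Let $\tau_w$ be right translation by
$\left(\begin{smallmatrix}0&1\\\pi_w&0\end{smallmatrix}\right)\in\gl_2(F_w)$. We have
$\tau_wf=-f$ at split and $\tau_wf=f$ at non-split multiplicative places.

\begin{Lemma}\label{eisenstein}
Assume $\delta(E)\neq0$. Then $f\equiv(1-\tau_v)h\bmod3$ for some function
$$h:\gl_2(F)\backslash\gl_2(\Ac)/\mathcal K_0(\fN/v)\Ac^\times
\longrightarrow\mathbb F_3.$$
Moreover, none of the cochains $f_g$ vanishes modulo $3$.
\end{Lemma}

\begin{proof}
Let $g_F$ be the genus of $F$, and put
$\zeta^*(s)=q^{(g_F-1)(s-1)}\zeta_F(s)$, so that $\zeta^*(s)=\zeta^*(1-s)$. The
unramified Eisenstein series with trivial central character, suitably normalised, has
the expansion (see \cite[3.7]{bu} for the computation)
$$
\mathcal E_s\mat yx=\zeta^*(2s)t^{\deg y}+\zeta^*(2s-1)(qt)^{-\deg y}
+\sum_{z\in F^\times}\alpha_s(z\partial y)\psi(zx).
$$
Here $t=q^{-s}$ and
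$\alpha_s(\fm)=\sum_{\mathfrak a\mathfrak b=\fm}|\mathfrak a|^{s-1}|\mathfrak b|^{-s}$.
All values of $\mathcal E_s$ lie in $\ZZ[1/p][t^{\pm1}]$ after multiplication by
$(1-t^2)(1-qt^2)(1-q^2t^2)$. The poles at $qt^2=1$ cancel by the functional equation.
The other residues are multiples of the functions $1$ and $(-1)^{\deg\det}$.

The operator $1-\tau_{w_0}$ kills the first of these functions, and $1+\tau_w$ kills
the second when $\deg w$ is odd. By lemma \ref{structure}, the function
$$(1-\tau_{w_0})\prod_{w\text{ non-split}}(1+\tau_w)\,\mathcal E_s$$
has no poles. The denominator above has invertible leading coefficient, so this
function has values in $\ZZ[1/p][t^{\pm1}]$. Let $h_0$ be its value at $s=0$.

The Euler factor of $\alpha_0$ at $w$ is $(1-u)^{-1}(1-u/|w|)^{-1}$, and $1\pm\tau_w$
multiplies it by $1\pm u$. At good places the trace of Frobenius on $E^*[3]$ is
$1+|w|$, and at non-split places $|w|\equiv-1\bmod3$. It follows that $f_0$ and
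$(1-\tau_v)h_0$ have the same non-constant Fourier coefficients modulo $3$.

Let $h_1$ be their difference modulo $3$. It is an eigenfunction of all $\tau_w$,
$w\in\Sigma$. Up to these involutions, the centre and $\mathcal K_0(\fN)$, every
element of $\gl_2(\Ac)$ has the form used in the Fourier expansion. So $h_1$ is left
invariant under adelic upper unipotent matrices. These and $\gl_2(F)$ generate a group
containing ${\rm SL}_2(\Ac)$. Hence $h_1$ factors through the determinant, and it is
right invariant under $\gl_2(\OO_v)$. Since $\tau_vh_1=-h_1$, we can take
$h=p^e(h_0+h_1/2)$.

If $f_g\equiv0$, then $\alpha(\fm)\equiv0\bmod3$ for all $\fm$ in some class of
${\rm Pic}\,A_v$. Fix a non-split place $w'$. As $\deg v$ is even and $\deg w'$ is odd,
Chebotarev's theorem shows that each class contains $w$ or $ww'$ for some good place
$w$ of even degree. But $\alpha(w)\equiv2$ and $\alpha(w')\equiv1\bmod3$.
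\end{proof}

\begin{proof}[Proof of theorem \ref{strong}]
Assume $\delta(E)\neq0$, and consider any non-zero ${\rm pr}:J_v\to E$. By lemma
\ref{eisenstein}, each $\rho_g$ is integral at $3$. By the same lemma, $f_g$ is
congruent modulo $3$ to the coboundary of a $\Gamma_g$-invariant function on the
vertices of the tree. So the sums in theorem \ref{unif}(ii) are divisible by $3$.

Since $3\nmid m_{E,v}$, all multipliers of all the $u_g$ lie in $q_{E,v}^{3\ZZ}$.
Analytically, ${\rm pr}$ therefore factors through the $3$-isogeny
$\mathbb G_m/q_{E,v}^{3\ZZ}\to E$, and its kernel is not connected. So $E$ is not the
strong Weil curve with respect to $v$.

Now suppose that $F=\FQ(T)$ and that $E$ is the strong Weil curve with respect to
$\infty\neq v$. By lemma \ref{structure}, $\infty=w_0$ and $9\mid m_{E,\infty}$. By
theorem \ref{unif}(iii), (iv), the divisor $(0)-(\infty)$ maps to a torsion point
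$P\in E(F)$. By lemma \ref{period}, $P$ is represented at $\infty$ by an element of
valuation
$$\pm\sum_{k\in\ZZ}k\,\mu_1(\pi_\infty^k\OO_\infty^\times)
=\pm\sum_{k\in\ZZ}\mu_1(\pi_\infty^k\OO_\infty)=\pm(q-1)L.$$
This is prime to $3$, so the order of $P$ is divisible by $9$.

Thus $E(F)$ has a point of order $9$. It is toric at $v$, because $3\nmid m_{E,v}$. At
$v$ the dual isogeny $E\to E^*$ is given by $t\mapsto t^3$. So the image of this point
in $E^*(F)$ has order $3$ and is toric at $v$. This contradicts definition
\ref{hesse}.
\end{proof}

\subsection{The main result}

Let $F=\FQ(T)$, and let $E/F$ have split multiplicative reduction at $\infty$ and at
$\fp=(\pi)$. We use $m$, $\tilde q$ and $q(c_\infty)$ as in the introduction.

\begin{Thm}\label{main}
If $E$ is not of Hesse type at $\fp$, then
\begin{equation}\label{teit}
q(c_\infty)^m=\tilde q^{\,[0,\infty]\cdot c_\infty}.
\end{equation}
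If $E$ is of Hesse type at $\fp$, then
$q(c_\infty)^m=(\omega\tilde q)^{[0,\infty]\cdot c_\infty}$. Equation
{\rm(\ref{teit})} always holds if $E$ is the strong Weil curve with respect to
$\infty$ or to $\fp$.
\end{Thm}

\begin{proof}
The cochain $c_\infty$ is the restriction of $\pm f$ to $\gl_2(F_\infty)$. The
statement does not depend on the sign, and we choose it so that
$$[x,\infty]\cdot c_\infty=\sum_{k\in\ZZ}f\mat{\pi_\infty^k}x_{\!\infty}.$$
In particular $[0,\infty]\cdot c_\infty=(q-1)L$. The symbol is unchanged if $x$ is
multiplied by an element of $\FQ^\times$.

Take $S=\{\fp\}$ and $D=n\fp$. Then $W_D=G_n\times[\pi_\infty]^\ZZ$, where
$G_n=(\FQ[T]/\pi^n)^\times/\FQ^\times$. Write $\mu(a)=[a/\pi^n,\infty]\cdot c_\infty$.
Multiply the matrices in the definition of $\Theta_D$ on the left by
$\left(\begin{smallmatrix}\pi^n&a\\0&1\end{smallmatrix}\right)^{-1}\in\gl_2(F)$. This
shows that $\Theta_D$ projects to $\sum_{a\in G_n}\mu(a)[a]$. So $\sum\mu(a)=0$, and
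the class of this element in $I/I^2=G_n$ is $\theta_n=\prod_{a\in G_n}a^{\mu(a)}$.

The element $\pi\in F_\fp^\times$ has trivial image in $G_n$. Put $\omega=1$ if $E$ is
not of Hesse type. Theorem \ref{general}(i) now reads
$$\theta_n^m=(\omega\tilde q)^L\quad\text{in }G_n.$$
Raising to the power $q-1$ defines a homomorphism $G_n\to(\FQ[T]/\pi^n)^\times$. The
product of the elements of $a\FQ^\times$ is $-a^{q-1}$, and $\sum\mu(a)=0$. Hence
$\theta_n^{q-1}\equiv q(c_\infty)\bmod\pi^n$, and
$$q(c_\infty)^m\equiv(\omega\tilde q)^{(q-1)L}\pmod{\pi^n}$$
for all $n$. This proves the two formulas. If a strong Weil curve is of Hesse type,
then $3\mid L$ by theorem \ref{strong}, so (\ref{teit}) holds for it.
\end{proof}

\noindent\textbf{Example.}
Let $q\equiv2\bmod3$, and let $E^*$ be the cubic $X^3+Y^3+Z^3=3TXYZ$ with origin
$(1:-1:0)$. Its bad places are $\infty$, $T-1$ and $\fp=(T^2+T+1)$, and it is split at
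$\infty$ and $\fp$. The flexes on $X+Y+Z=0$ form a subgroup $\ZZ/3$, and those on $Z=0$
form a subgroup $\mu_3$. Neither line is a component of the fibre at $\fp$, so neither
subgroup is toric there. The functions $x=-XY/Z^2$ and $y=X^3/Z^3$ identify
$E^*/\mu_3$ with
$$E:\ y^2+3Txy+y=x^3.$$
This curve is of Hesse type at $\fp$. Since $L(E,s)=1$, the integer
$[0,\infty]\cdot c_\infty=(q-1)p^e$ is prime to $3$. So the two sides of (\ref{teit})
differ by a primitive cube root of unity.

For $q=2$ this can be seen directly. The Fourier expansion gives
$[0,\infty]\cdot c_\infty=1$, and $[a/\pi,\infty]\cdot c_\infty=3,-3,0$ for
$a=1,T,T+1$. Hence $q(c_\infty)\equiv1\bmod\fp$. On the other hand
$j(E)=T^{12}/(T^3+1)$, so $m=1$ and $\tilde q\equiv T+1\bmod\fp$.

\begin{thebibliography}{MTT}

\bibitem[BH]{bh} Bullach, D., Honnor, M.H.L.: On the refined `Birch--Swinnerton-Dyer
type' conjectures of Mazur and Tate, arXiv:2511.07203.
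\bibitem[Bu]{bu} Bump, D.: \textit{Automorphic forms and representations}. Cambridge
University Press, 1997.
\bibitem[Da]{da} Darmon, H.: Thaine's method for circular units and a conjecture of
Gross, Canad.\ J.\ Math.\ 47 (1995), 302--317.
\bibitem[De]{de} Deligne, P.: \textit{Cohomologie \'etale} (SGA $4\frac12$). Lecture
Notes in Math.\ 569, Springer, 1977.
\bibitem[dS]{ds} de Shalit, E.: $p$-adic periods and modular symbols of elliptic
curves of prime conductor, Invent.\ Math.\ 121 (1995), 225--255.
\bibitem[FK]{fk} Fukaya, T., Kato, K.: A formulation of conjectures on $p$-adic zeta
functions in noncommutative Iwasawa theory, Amer.\ Math.\ Soc.\ Transl.\ (2) 219
(2006), 1--85.
\bibitem[Ge1]{g1} Gekeler, E.-U.: Analytical construction of Weil curves over function
fields, J.\ Th.\ Nomb.\ Bordeaux 7 (1995), 27--49.
\bibitem[Ge2]{g2} Gekeler, E.-U.: A note on the finiteness of certain cuspidal divisor
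class groups, Israel J.\ Math.\ 118 (2000), 357--368.
\bibitem[Ge3]{g3} Gekeler, E.-U.: Invariants of some algebraic curves related to
Drinfeld modular curves, J.\ Number Theory 90 (2001), 166--183.
\bibitem[GR]{gr} Gekeler, E.-U., Reversat, M.: Jacobians of Drinfeld modular curves,
J.\ reine angew.\ Math.\ 476 (1996), 27--93.
\bibitem[GS]{gs} Greenberg, R., Stevens, G.: $p$-adic $L$-functions and $p$-adic
periods of modular forms, Invent.\ Math.\ 111 (1993), 407--447.
\bibitem[HL]{hl} Hauer, H., Longhi, I.: Teitelbaum's exceptional zero conjecture in
the function field case, J.\ reine angew.\ Math.\ 591 (2006), 149--175. Numbering as
in arXiv:math/0401276.
\bibitem[Ig]{ig} Igusa, J.: Fibre systems of Jacobian varieties III, Amer.\ J.\ Math.\
81 (1959), 453--476.
\bibitem[KT]{kt} Kato, K., Trihan, F.: On the conjectures of Birch and Swinnerton-Dyer
in characteristic $p>0$, Invent.\ Math.\ 153 (2003), 537--592.
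\bibitem[KM]{km} Katz, N., Mazur, B.: \textit{Arithmetic moduli of elliptic curves}.
Princeton University Press, 1985.
\bibitem[KnM]{knm} Knudsen, F., Mumford, D.: The projectivity of the moduli space of
stable curves I, Math.\ Scand.\ 39 (1976), 19--55.
\bibitem[Lo]{lo} Longhi, I.: Non-Archimedean integration and elliptic curves over
function fields, J.\ Number Theory 94 (2002), 375--404.
\bibitem[MT]{mt} Mazur, B., Tate, J.: Refined conjectures of the ``Birch and
Swinnerton-Dyer type'', Duke Math.\ J.\ 54 (1987), 711--750.
\bibitem[MTT]{mtt} Mazur, B., Tate, J., Teitelbaum, J.: On $p$-adic analogues of the
conjectures of Birch and Swinnerton-Dyer, Invent.\ Math.\ 84 (1986), 1--48.
\bibitem[Ne]{ne} Nekov\'a\v r, J.: \textit{Selmer complexes}. Ast\'erisque 310 (2006).
\bibitem[P1]{pa2} P\'al, A.: On the torsion of the Mordell--Weil group of the Jacobian
of Drinfeld modular curves, Doc.\ Math.\ 10 (2005), 131--198.
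\bibitem[P2]{pa} P\'al, A.: Proof of an exceptional zero conjecture for elliptic
curves over function fields, Math.\ Z.\ 254 (2006), 461--483.
\bibitem[Tan1]{t1} Tan, K.-S.: Modular elements over function fields, J.\ Number
Theory 45 (1993), 295--311.
\bibitem[Tan2]{t2} Tan, K.-S.: Refined theorems of the Birch and Swinnerton-Dyer type,
Ann.\ Inst.\ Fourier 45 (1995), 317--374.
\bibitem[Tan3]{t3} Tan, K.-S.: $p$-adic $L$-functions for elliptic curves over global
function fields, arXiv:2603.10576.
\bibitem[Tat]{ta} Tate, J.: On the conjectures of Birch and Swinnerton-Dyer and a
geometric analog, S\'eminaire Bourbaki, exp.\ 306 (1966).
\bibitem[Te]{te} Teitelbaum, J.: Modular symbols for $\FQ(T)$, Duke Math.\ J.\ 68
(1992), 271--295.

\end{thebibliography}
\end{document}
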